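\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\Pc}{P_{\rm c}^{(1)}}
\newcommand{\Pcc}{P_{\rm c}^{(2)}}
\newcommand{\Tc}{T_{\rm c}^{(1)}}
\newcommand{\Gm}{G_{\min}}
\newcommand{\Tco}{T_{\rm co}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{Complex zeros and a critical dimension for Kerr-AdS black hole phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically, in every dimension $d\ge4$, the phase structure of singly spinning Kerr-AdS black holes at fixed angular momentum and its relation to complex zeros. Below the critical point, we prove a necessary and sufficient winding-number criterion for a zeroth-order phase transition, which answers a question of Guo, Xu and Mann. We show that for every $d\ge6$ the reentrant transition occupies exactly one interval of pressure. We then find all real temperatures approached by the Fisher zeros of the canonical entropy integral in the classical limit. The zeros never approach a zeroth-order transition. They approach the small/large black hole critical point if and only if $d=4,5$ or $d\ge12$. In these dimensions they also approach, near the critical point, the complex line whose projection is the Widom line. For $6\le d\le11$ the whole coexistence line and the beginning of the complex line lie in a zero-free half-plane. For $d\ge12$ part of the coexistence line emerges from this half-plane at a unique triple point.
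\end{abstract}

\maketitle

\section{Introduction}

Black holes carry an entropy and a temperature~\cite{Bekenstein,Hawking}, and in anti-de Sitter (AdS) spacetime they can be in stable equilibrium and change phase~\cite{HP}. When the cosmological constant is read as a pressure $P$, many of their phase diagrams resemble those of ordinary fluids~\cite{Kastor,KM}. At fixed angular momentum $J$, the singly spinning Kerr-AdS black hole has a van der Waals transition for $d=4,5$. For $d\ge6$, plots of the Gibbs free energy show a reentrant transition, one step of which is of zeroth order~\cite{AKM,AKMS}. Wei, Cheng and Liu obtained the critical points in closed form for $d=4$ and numerically for $5\le d\le9$, and expected the same pattern for $d\ge10$~\cite{WCL}.

Complex analysis has entered this subject in two ways. (i) Black hole states are zeros of the derivative of a generalized free energy, and so they can be counted by a winding number~\cite{Xu2024,Zhang}. (ii) Motivated by the Lee-Yang theory~\cite{YL,Fisher}, Xu and Mann continued the singularities of the Gibbs free energy to supercritical pressures and defined the Widom line as the real projection of the resulting complex line~\cite{XM}. See also~\cite{GX,Awal}.

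Guo, Xu and Mann~\cite{GXM} applied both methods to Kerr-AdS black holes with $d=4,5,6$. They reported the local maximum winding numbers $3,3,4$ and found numerically a single Widom line in each case. They left open how a zeroth-order transition is encoded in complex zeros, and whether the zeros give a criterion for it. In that work the singularities of the on-shell free energy are taken to be zeros of the partition function. Zeros of an explicit partition function were studied by Lee, Lee and Thakur. For $d=5$ at fixed angular velocity, they showed that thermal AdS keeps the zeros away from the merger of the small and large black holes~\cite{LLT5}. For $d=4$ at fixed charges, they located the zeros of an integral over the entropy near the coexistence line~\cite{LLT4}.

In this paper we treat all dimensions without numerical input, and go beyond these works in three respects.
\begin{itemize}
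\item We prove the number of critical points and the local maximum winding number for all $d$, and the existence and uniqueness of the reentrant pressure interval for all $d\ge6$.
\item We prove a criterion for zeroth-order transitions, which answers the question of~\cite{GXM}.
\item For the entropy integral of~\cite{LLT4}, taken in dimension $d$, we find every real limit of Fisher zeros. Near the critical point, the identification of the complex line with limits of these zeros is correct for $d=4,5$ and $d\ge12$, and it fails for $6\le d\le11$.
\end{itemize}
The last result comes from comparing the critical Gibbs free energy with $J/l$, where $l$ is the AdS radius. Two related ideas appear in earlier work. For static regular black holes, thermal AdS can hide a critical point in one dimension and not in others~\cite{Hennigar}. It has also been suggested that a zeroth-order transition signals a missing phase~\cite{Frassino}.

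We first solve for the spinodal line and the critical points. We then study the zeros below the critical point, turn to the partition function and the supercritical region, and close with a discussion.

\section{Thermodynamics and phase structure}\label{sec:thermo}

Let $r_h>0$ be the horizon radius and $0<a<l$ the rotation parameter. Put $\Xi=1-a^2/l^2$ and $2m=r_h^{d-5}(r_h^2+a^2)(1+r_h^2/l^2)$, and let $\omega$ be the area of the unit $(d-2)$-sphere. The thermodynamic quantities are~\cite{GPP,Cvetic,AKM}
\begin{gather}
M=\frac{\omega m}{4\pi\Xi^2}\Big(1+\frac{(d-4)\Xi}{2}\Big),\qquad
J=\frac{\omega ma}{4\pi\Xi^2},\qquad
S=\frac{\omega(r_h^2+a^2)r_h^{d-4}}{4\Xi},\qquad
\Omega_H=\frac{a}{l^2}\frac{r_h^2+l^2}{r_h^2+a^2},\nonumber\\
T=\frac1{2\pi}\Big[r_h\Big(1+\frac{r_h^2}{l^2}\Big)\Big(\frac1{r_h^2+a^2}+\frac{d-3}{2r_h^2}\Big)-\frac1{r_h}\Big],\qquad
V=\frac{4r_hS}{d-1}\Big[1+\frac{a^2}{\Xi}\frac{1+r_h^2/l^2}{(d-2)r_h^2}\Big].
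\end{gather}
They obey $dM=TdS+\Omega_HdJ+VdP$ with $P=(d-1)(d-2)/(16\pi l^2)$, and the Gibbs free energy is $G=M-TS$. Throughout, $J>0$ is fixed. Subscripts $S$ and $P$ denote partial derivatives in the variables $(S,P)$.

Set $\nu=d-3$. We label the black holes by the points $(w,y)$ of the open unit square, where
\begin{equation}
y=\frac{r_h^2+a^2}{r_h^2+l^2},\qquad w=\frac{a^2}{l^2y},\qquad v=1-w,\qquad
\alpha=wy=1-\Xi,\qquad x=\frac{r_h^2}{l^2}=\frac{vy}{1-y}.
\end{equation}
Substitution gives
\begin{gather}
4\pi r_hT=\nu-2w+(\nu+2)x,\qquad
S=\frac{\omega r_h^{\nu+1}}{4v}=\frac{2\pi Jv}{r_h\Omega_H},\qquad
V=\frac{4r_hS\,(\nu+1/v)}{(\nu+1)(\nu+2)},\label{eq:TSV}\\
j^2:=\Big(\frac{8\pi J}{\omega l^{\nu+1}}\Big)^2=\frac{x^{\nu+1}w(v+x)}{v^4}=\frac{w\,v^{\nu-2}y^{\nu+1}}{(1-y)^{\nu+2}},\qquad
\kappa:=\frac{Gl}{J}=\frac{1+\alpha+2w-2y}{2\sqrt\alpha}.\label{eq:jk}
\end{gather}
The quantity $j$ increases with $P$, so its level curves are the isobars. The function $\kappa$ does not depend on $d$, and this is what allows all dimensions to be treated together.

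At fixed $x$, $j$ decreases from $\infty$ to $0$ as $v$ runs over $(0,1)$. Each isobar is therefore a single analytic curve parametrized by $r_h\in(0,\infty)$. By Eq.~\eqref{eq:jk} it is an orbit of
\begin{equation}\label{eq:flow}
\dot w=-wv(\nu+1+y),\qquad \dot y=y(1-y)[1-(\nu-1)w].
\end{equation}
With $H=1+2w+\alpha$ and $D=\nu+1+(\nu-1)\alpha$, we obtain
\begin{gather}
\frac{\dot r_h}{r_h}=\frac H2,\qquad \frac{\dot S}{S}=\frac D2,\qquad
4\pi r_h\dot T=-2\dot w+\frac H2\big[(\nu+2)x-\nu+2w\big]=\frac{F}{2(1-y)},\label{eq:Tdot}\\
F=6w-\nu(1-2w+4w^2)+2\big[1-3w^2+\nu(1-w+w^2)\big]y+w(2\nu-2-\nu w)y^2.\label{eq:F}
\end{gather}
Thus $S$ increases and $w$ decreases with $r_h$, and $T_S$ is a positive multiple of $F$.

As $r_h\to\infty$, both $S$ and $T$ diverge. As $r_h\to0$ we have $v\to0$, and Eqs.~\eqref{eq:TSV} and~\eqref{eq:jk} give three cases.
\begin{itemize}
\item For $d=4$, $T\to-\infty$. By Eq.~\eqref{eq:Tdot}, $\dot T=0$ implies $\nu-2w>0$ and hence $T>0$. So $T$ has exactly one zero, and the physical isobar begins there.
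\item For $d=5$, $y$ tends to a limit in $(0,1)$, so $v=O(x)$ and $T\to0$.
\item For $d\ge6$, $y\to1$, so $a\to l$ and $\Omega_Hl\to1$. At this ultraspinning endpoint, to leading order,
\begin{equation}\label{eq:end}
v\propto r_h^{(\nu+2)/2},\qquad S\propto r_h^{\nu/2},\qquad T\simeq\frac{\nu-2}{4\pi r_h},\qquad
M\to\frac Jl,\qquad V\to V_0:=\frac{8\pi Jl}{(\nu+1)(\nu+2)}=\frac{d}{dP}\Big(\frac Jl\Big).
\end{equation}
\end{itemize}

\subsection{Spinodal line and critical points}

The spinodal line is $F=0$. The polynomial $F$ is quadratic in $y$, and $F(w,1)=(\nu+2)v(1+3w)>0$. It is concave in $y$ for $\nu=1$ and increasing in $y\ge0$ for $\nu\ge2$. Hence it has a root in $(0,1)$ if and only if $F(w,0)<0$. The root is then unique, and $\partial_yF>0$ there. The spinodal is therefore an analytic graph $y=y_{\rm sp}(w)$ over
\begin{equation}
\big(0,1-\tfrac{\sqrt3}{2}\big)\ \ (\nu=1),\qquad \big(0,\tfrac14\big)\ \ (\nu=2),\qquad
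\big(0,\tfrac12\big)\cup\big(\tfrac12,1\big)\ \ (\nu=3),\qquad (0,1)\ \ (\nu\ge4).
\end{equation}
As $w\to0$, $y_{\rm sp}\to\nu/(2\nu+2)$ and $j\to0$. At the ends where $F(w,0)=0$, $y_{\rm sp}\to0$ and $j\to0$. As $w\to1$, the identity $F(1,y)=(2-\nu)(1-y)(3+y)$ gives $y_{\rm sp}\to1$, and Eq.~\eqref{eq:Tdot} gives $x\to(\nu-2)/(\nu+2)$, so $j\to\infty$.

The critical points, $T_S=T_{SS}=0$, are the stationary points of $j$ along this graph. To count them, introduce
\begin{equation}
s=\frac wy=(\Omega_Hl)^2,\qquad t=\frac{1+\alpha}{2y},\qquad b=t-1-s,\qquad
\rho=\sqrt{t^2-s}=\frac{\Xi}{2y},\qquad R=tb+s^2 .
\end{equation}
Here $w=t-\rho$ and $2t-1-s=v(1-y)/y$, so the square is mapped onto the region $s>0$, $t>(1+s)/2$. In these variables
\begin{equation}\label{eq:Fk}
F=4y^2\big[(1+3s)\rho-\nu R\big],\qquad \kappa=\frac{t+s-1}{\sqrt s}.
\end{equation}
The spinodal lies in $R>0$. It is the level set $n=\nu$ of the $d$-independent function
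\begin{equation}
n=\frac{(1+3s)\rho}{R}.
\end{equation}

The vector field $\xi=b\,\partial_t+2s\,\partial_s$ satisfies $\xi\kappa=0$ and $\xi w=w[1+(1+s)/\rho]>0$. On the spinodal, $\dot G=-S\dot T=0$. Since $d\kappa\ne0$, the field $\xi$ is tangent to the isobar there, that is, $\xi j=0$. Along the spinodal it follows that
\begin{equation}\label{eq:djdw}
\frac{dj}{dw}=-\frac{\partial_yj}{\partial_yF}\,\frac{\xi F}{\xi w}=-\lambda K,\qquad K:=\xi\ln n,
\end{equation}
where $\lambda$ is a positive function. At a zero of $K$, $\xi$ is also tangent to the spinodal, so $d^2j/dw^2$ has the sign of $-\xi K$.

Put $q=2/(1+3s)$ and $h=(1+s)t/\rho^2$. Direct differentiation gives
\begin{gather}
\xi\ln(1+3s)=2-q,\qquad \xi\ln\rho=1-h,\qquad \xi q=-q(2-q),\qquad
\xi h=h^2\Big(1+\frac s{t^2}\Big)-h\,\frac{1-s}{1+s},\nonumber\\
(\xi-2)R=-(1+3s)b-2s,\qquad (\xi-1)(\xi-2)R=6s(s-b).
\end{gather}
Therefore
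\begin{equation}\label{eq:K}
K=\frac{(1+3s)b+2s}{R}-(q+h-1).
\end{equation}
Where $K=0$ we have $\xi R/R=\chi:=3-q-h$, and then
\begin{equation}\label{eq:xiK}
\xi K=\xi\chi+(\chi-1)(\chi-2)+\frac{6s(b-s)}R
=(2-q)+2h\Big(q-1-\frac s{1+s}\Big)-\frac{h^2s}{t^2}+\frac{6s(b-s)}{R}.
\end{equation}
The following four cases cover the region $R>0$.
\begin{itemize}
\item[(a)] \emph{If $b\le0$ and $K=0$, then $\xi K<0$.} Here $R\le s^2$, so the last term of Eq.~\eqref{eq:xiK} is at most $-6$. The first term is below $2$. The second is negative for $s\ge1/3$. For $s<1/3$, note that $R$ increases with $t$ and equals $s^2-s<0$ at $t=1$. Hence $t>1$ and $h<(1+s)/(1-s)<2$, so the second term is below $4$.

\item[(b)] \emph{If $0\le b\le s$, then $K>0$.} Since $t\le1+2s$, the fraction in Eq.~\eqref{eq:K} is at least $[(1+3s)b+2s]/[(1+2s)b+s^2]$. This is monotonic in $b$, so it is at least $\min(2/s,\,1+q)$. On the other hand, $q<1/s$ and $h-1=(s-tb)/\rho^2\le s/(1+s+s^2)<\min(1/s,\,1)$.

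\item[(c)] \emph{If $b>s\ge1/3$, then $K>0$.} Since $q\le1$,
\[
K\ge\frac{(1+3s)b+2s}{R}-h=\frac{s}{R\rho^2}\Big\{b\,(t^2-1-3s)+t\,[tb-s(1+s)]+2(t^2-s)\Big\}.
\]
Each term in the braces is positive, because $b>s$ and $t>1+2s$.

\item[(d)] \emph{If $b>s$, $s<1/3$ and $K=0$, then $\xi K>0$.} Here $t>1$ and $tb>s$, so $h<1$, while $q>1$. Eq.~\eqref{eq:xiK} gives $\xi K>h\,[q-2s/(1+s)-s]>h\,(1-\frac12-\frac13)>0$.
\end{itemize}
So every stationary point of $j$ on the spinodal is a nondegenerate maximum if $b>0$, and a nondegenerate minimum if $b\le0$. An arc on which $b$ has one sign contains at most one of them.

On the line $b=0$ we have $n=(3+1/s)\sqrt{1+1/s+1/s^2}$, which decreases from $\infty$ to $3$. On the spinodal, $b\to1/\nu$ as $w\to0$ and $b\to-1$ as $w\to1$.

For $\nu\le3$, $b$ never vanishes on the spinodal. On the arc that starts at $w=0$, $j$ vanishes at both ends and has exactly one maximum. On the second arc for $\nu=3$, $j$ runs from $0$ to $\infty$ without a maximum, and so it has no stationary point.

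For $\nu\ge4$, $b$ vanishes exactly once, and $dj/dw<0$ there by (b). Thus $j$ rises from $0$ to one maximum, falls to one minimum, and then rises to $\infty$.

We call the maximum critical point 1 and the minimum critical point 2. At both, $T_{SP}\ne0$ because $dF\ne0$, and the nondegeneracy of the extremum means $T_{SSS}\neq0$. Intersecting the spinodal with an isobar, and recalling that $w$ decreases with $S$, we obtain the following.

\medskip
\noindent\textbf{Result 1.} At positive pressure there is exactly one critical point for $d=4,5,6$. There are exactly two for every $d\ge7$, with $\Pcc<\Pc$. Set $\Pcc=0$ for $d=6$.
\begin{itemize}
\item For $d=4,5$, $T(S)$ has one maximum followed by one minimum if $P<\Pc$, and no stationary point if $P>\Pc$.
\item For $d\ge6$ and $\Pcc<P<\Pc$, $T(S)$ has exactly three stationary points $S_A<S_B<S_C$. They are a minimum, a maximum and a minimum, all nondegenerate. The points $B$ and $C$ merge at $\Pc$. For $d\ge7$, $A$ and $B$ merge at $\Pcc$. Outside $[\Pcc,\Pc]$ the only stationary point is a minimum.
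\item At critical point 1, $T_{SSS}>0$.
\end{itemize}

\subsection{Convexity of the volume}

Let $d\ge6$ and $c_0=4/[(\nu+1)(\nu+2)]$. From Eqs.~\eqref{eq:TSV}, \eqref{eq:flow} and~\eqref{eq:Tdot},
\begin{equation}
V_S=c_0r_h\Big(\nu+2+\frac{2\nu w}{D}-Q\Big),\qquad Q=\frac{(\nu-2)w\Xi}{vD},\qquad
\dot\alpha=-\alpha\,[\nu\Xi+2(y-w)].
\end{equation}
Since $|y-w|<\Xi$ on the square, $\dot\alpha<0$ and $\dot D<0$. Using also $\nu<D$, we find
\begin{equation}\label{eq:c1}
\frac1{r_h}\Big[r_h\Big(\nu+2+\frac{2\nu w}D\Big)\Big]^{\displaystyle\cdot}
>(\nu+2)\Big(\frac H2-2wv\Big)>(\nu+2)\,\frac{1-2w+4w^2}{2}\ge(\nu+2)w .
\end{equation}
Next put $\gamma=2\nu\alpha/D\in(0,1)$. Since $D<2\nu$, we have $\nu(1-\gamma)=\nu(\nu+1)\Xi/D>\Xi$. Together with $w-y<\Xi$ and $y-w<v$, this gives
\begin{equation}
\frac{(r_hQ)^{\displaystyle\cdot}}{r_hQ}=(w-y)-\frac\Xi2-\nu(1-\gamma)+\frac{2\gamma(y-w)}{\Xi}<\frac{2v}{\Xi}.
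\end{equation}
Hence $(r_hQ)^{\displaystyle\cdot}<2r_hw$. With Eq.~\eqref{eq:c1} we get $(V_S)^{\displaystyle\cdot}>c_0\nu r_hw>0$, that is,
\begin{equation}\label{eq:convex}
V_{SS}>0\qquad(d\ge6).
\end{equation}
By the Maxwell relation $T_P=V_S$, this inequality controls how the phase boundaries move with the pressure.

\section{Complex analysis below the critical point}\label{sec:sub}

Following~\cite{Xu2024}, we introduce an ensemble temperature $T_e>0$ and the functions
\begin{equation}
U=M-T_eS,\qquad \psi=\frac{dU}{dS}=T-T_e .
\end{equation}
We continue them, at fixed $J$ and $P$, to complex values $z$ of $r_h$ near the physical ray. For such a function $f$, let
\begin{equation}
W(f)=\frac1{2\pi i}\oint\frac{f'(z)}{f(z)}\,dz,
\end{equation}
where the contour encloses the zeros on the physical ray and no other zero or singularity. The local maximum winding number $W_{\text{local-max}}$ is the largest value of $W(\psi)$. At fixed $J$ the parameter $a$ depends on $z$, so the rule of signs at fixed $a$ does not bound $W(\psi)$. We use Result 1 instead.

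Let $\Gm(T_e)$ be the least value of $U$ at the physical zeros of $\psi$. This is the Gibbs free energy of the preferred black hole. A zeroth-order transition is a temperature $T_0$ at which $\Gm$ is discontinuous, with black holes existing on both sides of $T_0$.

The next argument is not specific to Kerr-AdS. It needs only that $T$ and $S$ are analytic on the ray with $dS/dr_h>0$, that both diverge at the upper end, and that $T$ has a limit other than $T_0$, possibly infinite, at the lower end. For $T_e$ near $T_0$, the physical zeros of $\psi$ then lie near those at $T_0$. A zero of odd multiplicity leaves a real zero nearby on both sides of $T_0$. So $\Gm$ is continuous if such a zero attains $\Gm(T_0)$.

Suppose that $\Gm$ jumps, and let $z_0$ attain $\Gm(T_0)$. Its multiplicity is even, say $2k$, and $U$ is monotonic through $z_0$. If $U$ were decreasing, it would have a lower minimum to the right, because $U\to\infty$. So $U$ is increasing. There is no zero of $\psi$ to the left of $z_0$, since the nearest one would have a lower $U$. Finally, $U>U(z_0)$ to the right of $z_0$. Otherwise $U$ would have a local minimum there with value at most $U(z_0)$, and a zero of odd multiplicity would attain $\Gm(T_0)$. Thus $z_0$ is the only physical zero of $U-U(z_0)$, and its multiplicity is $2k+1$.

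Conversely, suppose that the smallest zero $z_0$ of $\psi$ has these properties. Then all other zeros of $\psi$ have $U>U(z_0)$, and $\psi\ge0$ near $z_0$. When $T_e$ is lowered, all $2k$ zeros at $z_0$ leave the real axis, and $\Gm$ jumps upward. We have proved the criterion.

\medskip
\noindent\textbf{Result 2.} Let black holes exist on both sides of $T_0$, and let $z_0$ be the smallest physical zero of $\psi$ at $T_e=T_0$. There is a zeroth-order transition at $T_0$ if and only if
\begin{equation}\label{eq:criterion}
z_0\ \text{has even multiplicity }2k\qquad\text{and}\qquad W\big(U-U(z_0)\big)=2k+1 .
\end{equation}
In that case the $2k$ zeros leave the real axis in conjugate pairs on cooling, and $\Gm(T_0)$ is strictly greater than the limit of $U$ at the lower end of the ray.

\subsection{Kerr-AdS black holes with $d=4,5$}

Result 1 gives $W_{\text{local-max}}=3$. Since $T\to0$ at the lower end, $U$ decreases up to the first zero of $\psi$. By Result 2 there is no zeroth-order transition at any pressure.

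For $P<\Pc$, denote the small and large stable branches by the subscripts $-$ and $+$. The difference $G_--G_+$ has temperature derivative $S_+-S_->0$ and changes sign between the two spinodal temperatures. This gives a unique coexistence temperature $\Tco(P)$. In every dimension we put $\Tco(\Pc)=\Tc$.

\subsection{Kerr-AdS black holes with $d\ge6$}

Now $T$ diverges at both ends, and Result 1 gives $W_{\text{local-max}}=4$. Since $T$ decreases on $(0,S_A)$,
\begin{equation}\label{eq:GA}
G_A-\frac Jl=\int_0^{S_A}(T-T_A)\,dS>0 .
\end{equation}
The smallest zero of $\psi$ can have even multiplicity, with black holes present at lower temperatures, only if $\Pcc<P<\Pc$ and $T_e=T_A>T_C$. In that case put $\Delta(P)=G_+(T_A)-G_A$. Then $W(U-U(z_0))$ equals $3$ if $\Delta>0$, and $5$ if $\Delta\le0$.

Along a spinodal branch $dT/dP=V_S$. From $dG=-SdT+VdP$ and Eq.~\eqref{eq:convex} we obtain
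\begin{equation}\label{eq:mono}
\frac{d(T_C-T_A)}{dP}=V_S(S_C)-V_S(S_A)>0,\qquad
\frac{d\Delta}{dP}=V_+-V_A-(S_+-S_A)V_S(S_A)>0 .
\end{equation}
It remains to find the signs at the ends of the pressure range.
\begin{itemize}
\item Near $\Pc$, the points $B$ and $C$ merge, so $T_C>T_A$.
\item Near $\Pcc$ for $d\ge7$, the points $A$ and $B$ merge. So $T_A>T_C$ and $\Delta=\int_{S_A}^{S_+}(T-T_A)\,dS<0$.
\item For $d=6$ and $P\to0$, the point $A$ has $w>1/2$, so $j^2>x_A^4/2$ and $lT_A\to\infty$. At the point $x=2$ of the same isobar, $w\to0$ and $y\to2/3$, so $lT$ stays bounded and $G<0$. Hence $T_A>T_C$, and $U$ takes negative values at $T_e=T_A$. It follows that $G_+(T_A)<0<G_A$, and again $\Delta<0$.
\end{itemize}
Thus $T_A=T_C$ at a unique pressure $P_z$. There $\Delta=\int_{S_A}^{S_C}(T-T_A)\,dS>0$, so $\Delta$ has a unique zero $P_t<P_z$.

The difference $G_--G_+$ increases on $[\max(T_A,T_C),T_B]$ and is positive at $T_B$. At the lower end it equals $-\Delta$ for $P<P_z$, and it is negative for $P\ge P_z$. This completes the on-shell phase diagram.

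\medskip
\noindent\textbf{Result 3.} For every $d\ge6$ there are pressures $\Pcc<P_t<P_z<\Pc$ with the following properties.
\begin{itemize}
\item A zeroth-order transition occurs if and only if $P_t<P<P_z$, and it occurs at $T_0=T_A$.
\item Small and large black holes with $T_S>0$ coexist if and only if $P_t<P<\Pc$. They do so at a unique temperature $\Tco\in(T_A,T_B)$, which tends to $T_A$ as $P\to P_t$.
\end{itemize}

The large/small/large reentrant transition therefore occupies exactly the interval $(P_t,P_z)$. On cooling through $T_0$, $W(\psi)$ falls from $4$ to $2$, and the two smallest zeros move as
\begin{equation}
z=z_0\pm i\sqrt{\frac{2(T_0-T_e)}{T''(z_0)}}+O(T_0-T_e).
\end{equation}
The same collision takes place for $\Pcc<P\le P_t$ without any jump in $\Gm$. It is the second condition in Eq.~\eqref{eq:criterion} that separates the two situations.

\section{Complex analysis of the partition function and the supercritical region}\label{sec:super}

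To discuss zeros of a partition function we must specify one. We take the entropy integral with flat measure that was used for $d=4$ in~\cite{LLT4},
\begin{equation}\label{eq:Z}
Z_N(\beta)=\int dS\;e^{-N\varphi},\qquad \varphi=\beta M-S,\qquad \Rea\beta>0 .
\end{equation}
The integral runs over the physical isobar, and $\varphi=\beta U$ when $\beta=1/T_e$. Here $N$ is the inverse of Newton's constant, so that the physical mass, entropy and angular momentum are $NM$, $NS$ and $NJ$. The classical limit is $N\to\infty$. Since $M/S\to\infty$ at large $S$, $Z_N$ is holomorphic. Its zeros are the Fisher zeros.

We call $\beta_0$ a \emph{limit of zeros} if every disc around it contains a zero for all large $N$. We call it \emph{zero-free} if some disc around it contains no zero for all large $N$. Let $\overline M_N=-Z_N'/(NZ_N)$ be the mean energy. We use two standard tools.
\begin{itemize}
\item[(A)] \emph{The saddle-point estimate}~\cite{Olver}. Suppose the contour can be deformed so that $\Rea\varphi$ is least at a single interior point $M_\beta$, where $\varphi'=0$ and the second derivative of $\Rea\varphi$ along the contour is positive. Suppose also that $\Rea\varphi$ stays away from this least value outside each neighborhood of $M_\beta$. Then $N^{1/2}e^{N\varphi(M_\beta)}Z_N$ has a nonzero limit, and $\overline M_N\to M_\beta$. The hypotheses hold uniformly for nearby $\beta$ after a small local shift of the contour, so $\beta$ is zero-free.

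\item[(B)] \emph{The Yang-Lee argument}~\cite{YL}. Suppose $Z_N$ has no zero in a small disc along a sequence $N\to\infty$, and $N^{-1}\ln|Z_N|$ is bounded below at one point of the disc. Then a subsequence of $\overline M_N$ converges to a holomorphic function there. Indeed, the functions $N^{-1}\ln|Z_N|$ are harmonic, and they are bounded above because $|Z_N(\beta)|\le Z_N(\Rea\beta)$. Harnack's inequality bounds them and their gradients locally, and Montel's theorem applies.
\end{itemize}

For real $\beta$, $N^{-1}\ln Z_N$ converges, and $\overline M_N$ tends to the mass at the global minimum of $U$ whenever that minimum is unique. If the minimum is unique, interior and nondegenerate, $\beta$ is zero-free by (A). If the minimizing mass jumps at $\beta$, or has an infinite derivative there, $\beta$ is a limit of zeros by (B).

We now turn to the complex line of~\cite{XM,GXM}. Such complex spinodal points are the mean-field form of the Yang-Lee edge singularity~\cite{Fisher78,An}, but whether zeros actually reach them depends on the whole contour. Use $M$ as the variable and put $f=\varphi''=-d^2S/dM^2$, which does not depend on $\beta$. By Result 1, $f=3c(M-M_{\rm c})^2+\cdots$ with $c>0$ at critical point 1. For $P$ slightly above $\Pc$, $f$ has no real zero nearby, so
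\begin{equation}
f(M)=\big[(M-\mu)^2+\eta^2\big]\,u(M).
\end{equation}
Here $\mu\to M_{\rm c}$ and $\eta\to0^+$ as $P\to\Pc$. The function $u$ is holomorphic, real on the real axis, and close to $3c$ on a small disc that does not depend on $P$. Put $M_Y=\mu+i\eta$ and $\beta_Y(P)=S'(M_Y)$. Up to conjugation, the complex line is $T=1/\beta_Y(P)$, and the Widom line is its real part.

Assume that critical point 1 is the only global minimum of $U$ at $(\Pc,\Tc)$, the lower end of the isobar included. Let $\theta=-\frac13\arg u(M_Y)$, so that $\theta=O(\eta)$ and $\Rea[e^{3i\theta}f'(M_Y)]=0$. For $0<\delta<\eta$ put $M_\delta=M_Y-i\delta$ and $\beta_\delta=S'(M_\delta)$.

Consider the segment $M=M_\delta+e^{i\theta}\zeta$ with $\zeta$ real and $|\zeta|\le\zeta_0$. We fix $\zeta_0$, independently of $P$, so small that $\Rea(e^{4i\theta}f'')\ge3c$ on the segment. At $\beta=\beta_\delta$, Taylor's theorem gives
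\begin{gather}
\Rea[\varphi(M)-\varphi(M_\delta)]\ge\frac{a_2}2\zeta^2+\frac{a_3}6\zeta^3+\frac c8\zeta^4,\label{eq:taylor}\\
a_2=\delta(2\eta-\delta)\Rea[e^{2i\theta}u(M_\delta)]\ge c\,\eta\,\delta,\qquad
a_3=\Rea\big\{e^{3i\theta}[f'(M_\delta)-f'(M_Y)]\big\}=O(\delta).\nonumber
\end{gather}
When $\delta/\eta$ is small, so is $a_3^2/a_2$. The right side of Eq.~\eqref{eq:taylor} is then at least $a_2\zeta^2/4+c\zeta^4/16$.

Join the ends of the segment to the real axis by vertical pieces, whose length is $O(\eta)$, and keep the rest of the real contour. At the critical point, $\varphi-\varphi(M_{\rm c})$ has a positive lower bound on this outer part, by our assumption. By continuity, so does $\Rea[\varphi-\varphi(M_\delta)]$ for $P$ close to $\Pc$. The ends of the isobar cause no difficulty, because $M$ increases with $P$ and $M/S\to\infty$. Hence (A) applies, and $\overline M_N(\beta_\delta)\to M_\delta$ for all small $\delta$.

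If $\beta_Y$ were not a limit of zeros, (B) would give a function, holomorphic near $\beta_Y$, that takes the value $M_\delta$ at $\beta_\delta$. This is impossible, because $|M_\delta-M_Y|=\delta$ while $\beta_\delta-\beta_Y=O(\delta^2)$. We conclude:
\begin{itemize}
\item[(C)] If critical point 1 is the only global minimum of $U$ at $(\Pc,\Tc)$, then $\beta_Y(P)$ and its conjugate are limits of zeros for all $P$ in some interval above $\Pc$.
\end{itemize}

\subsection{Kerr-AdS black holes with $d=4,5$}

Here $U$ decreases near the lower end, so its global minimum is always a black hole. It is unique and nondegenerate except at $T_e=\Tco$. There the mass jumps if $P<\Pc$, and it has an infinite derivative if $P=\Pc$. The hypothesis of (C) also holds.

\medskip
\noindent\textbf{Result 4.} For $d=4,5$, the point $1/\Tco(P)$ is a limit of zeros for each $P\le\Pc$. At every pressure, all other real $\beta>0$ are zero-free. Near the critical point, the complex line consists of limits of zeros.

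\subsection{The ultraspinning endpoint for $d\ge6$}

For $d\ge6$ the endpoint $S=0$ is a local minimum of $U$, with value $J/l$. Put $E=M-J/l$. The ratio $E/S$ is positive and diverges at both ends of the isobar, so we can define
\begin{equation}
T_*(P)=\min_{S>0}\frac{E}{S}>0 .
\end{equation}
Since $U-J/l=E-T_eS$, the endpoint is the only global minimum of $U$ for $T_e<T_*$, and a black hole is the global minimum for $T_e>T_*$. Wherever $\Gm$ is defined,
\begin{equation}\label{eq:sign}
\operatorname{sgn}\big[\Gm(T_e)-J/l\big]=\operatorname{sgn}(T_*-T_e).
\end{equation}
The minimizing mass jumps at $T_*$. So $1/T_*$ is a limit of zeros, and it marks a transition of Hawking-Page type at fixed $J$.

By Eq.~\eqref{eq:end}, $S\simeq C_0E^p$ and $S'(E)=1/T\simeq pC_0E^{p-1}$ at small $E$, where $C_0>0$ and $p=(d-3)/(d-5)>1$. For all $E>0$ we have $S(E)\le E/T_*$ and, since $1/T$ is bounded, $S'(E)\le C_1E^{p-1}$. Setting $E=\epsilon/N$ and using dominated convergence, we obtain
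\begin{equation}\label{eq:half}
N^pe^{N\beta J/l}Z_N(\beta)=\int_0^\infty N^{p-1}S'(\epsilon/N)\,e^{NS(\epsilon/N)-\beta\epsilon}\,d\epsilon
\;\longrightarrow\;\frac{C_0\,\Gamma(p+1)}{\beta^{p}},
\end{equation}
uniformly on compact subsets of $\Rea\beta>1/T_*$. The limit never vanishes, so every point of this half-plane is zero-free. By Eqs.~\eqref{eq:GA} and~\eqref{eq:sign}, every zeroth-order transition lies in it.

For $T_e>T_*$, Results 1 and 3 show that the global minimum is unique and nondegenerate unless $T_e=\Tco$. So the only other possible real limit of zeros is $1/\Tco$. By Eq.~\eqref{eq:sign}, its fate is decided by the sign of
\begin{equation}
g(P)=\Gm(\Tco(P))-J/l .
\end{equation}
The Clapeyron equation and Eq.~\eqref{eq:end} give
\begin{equation}\label{eq:g}
\frac{dg}{dP}=V_--S_-\frac{V_+-V_-}{S_+-S_-}-V_0<0 .
\end{equation}
The inequality holds because the first two terms are the value at $S=0$ of a secant of the strictly convex function $V(S)$, and $V(0)=V_0$. At $P_t$ we have $g>0$ by Eq.~\eqref{eq:GA}. It only remains to decide whether $\kappa$ is above or below $1$ at critical point 1.

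Write $\varpi=\sqrt s=\Omega_Hl$. By Eq.~\eqref{eq:Fk}, on a level curve of $\kappa$,
\begin{equation}\label{eq:level}
t=1+\kappa\varpi-\varpi^2,\qquad R=\varpi\big[\kappa+(\kappa^2-2)\varpi-3\kappa\varpi^2+3\varpi^3\big].
\end{equation}
For $\kappa=1$ the physical range is $0<\varpi<1$, and $R=\varpi(1-\varpi)(1-3\varpi^2)$. Where $R>0$,
\begin{equation}\label{eq:n1}
n=\frac{1+3\varpi^2}{\varpi(1-3\varpi^2)}\sqrt{\frac{(1+\varpi)(1+2\varpi-\varpi^2)}{1-\varpi}},\qquad 0<\varpi<\frac1{\sqrt3}.
\end{equation}
The spinodal meets the curve $G=J/l$ exactly when this function takes the value $d-3$. We now show that its minimum lies between $8$ and $9$.

\subsection{Kerr-AdS black holes with $6\le d\le11$}

We have $(1+\varpi)(1+2\varpi-\varpi^2)-(1-\varpi)(1+2\varpi)^2=\varpi^2+3\varpi^3>0$ and $(1+3\varpi^2)/(1-3\varpi^2)>1+6\varpi^2$. With $12\varpi^2\ge6\varpi-\frac34$, Eq.~\eqref{eq:n1} gives
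\begin{equation}
n>\frac{(1+2\varpi)(1+6\varpi^2)}{\varpi}=\frac1\varpi+2+6\varpi+12\varpi^2
\ge\frac1\varpi+12\varpi+\frac54\ge4\sqrt3+\frac54>8 .
\end{equation}
For $\nu\le8$ the spinodal therefore never meets $\kappa=1$. By Eq.~\eqref{eq:jk}, $\kappa\to+\infty$ on it as $w\to0$. So $\kappa>1$ at critical point 1, and Eq.~\eqref{eq:g} gives $g>0$ on the whole coexistence line.

For $(P,T_e)$ near the critical point with $P\ge\Pc$, the only interior minimum of $U$ is close to the critical black hole, so $\Gm>J/l$ and $T_e<T_*(P)$. Taking $T_e=1/\Rea\beta_Y(P)$ shows that $\beta_Y(P)$ lies in the zero-free half-plane.

\medskip
\noindent\textbf{Result 5.} For $6\le d\le11$ and every $P>0$, the point $1/T_*(P)$ is a limit of zeros, and all other real $\beta>0$ are zero-free. The half-plane $\Rea\beta>1/T_*(P)$ is zero-free. It contains the zeroth-order line, the whole coexistence line, critical point 1, and the complex line near that point.
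\medskip

In these dimensions the line $T_*(P)$ is explicit. The stationary points of $E/S$ are the points with $\kappa=1$. All of them have $F>0$, so they are strict minima, and each isobar contains just one. Eq.~\eqref{eq:TSV} can be written as $2\pi lT=(\nu\rho+1-s)/\sqrt{2t-1-s}$, which gives
\begin{equation}
2\pi lT_*=\frac{(d-3)\sqrt{(1+\varpi)(1+2\varpi-\varpi^2)}+(1+\varpi)\sqrt{1-\varpi}}{\sqrt{1+3\varpi}},\qquad 0<\varpi<1 .
\end{equation}
The pressure follows from Eq.~\eqref{eq:jk} with $w=t-\rho$ and $y=w/s$. As $\varpi\to0$ we recover the Hawking-Page temperature $(d-2)/(2\pi l)$.

\subsection{Kerr-AdS black holes with $d\ge12$}

At $\varpi=2/9$, Eq.~\eqref{eq:n1} gives
\begin{equation}
n^2=\Big(\frac{31}{23}\Big)^2\cdot\frac{81}4\cdot\frac{11}7\cdot\frac{113}{81}=\frac{1194523}{14812}<81 .
\end{equation}
By continuity, on a level curve~\eqref{eq:level} with $\kappa$ slightly below $1$, we still have $R>0$ for $0<\varpi\le2/9$ and $n<9$ at $\varpi=2/9$. Also $n\to\infty$ as $\varpi\to0$. For every $\nu\ge9$ the spinodal therefore contains a point with $\kappa<1$.

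On the spinodal, $\kappa\to+\infty$ as $w\to0$. At critical point 2 and at all larger $w$, the spinodal point is the first stationary point of its isobar, so $\kappa>1$ as in Eq.~\eqref{eq:GA}. Hence $\kappa$ has a minimum below $1$ in between. Since $\xi\kappa=0$ and $d\kappa\ne0$, the field $\xi$ is tangent to the spinodal at this minimum. So $K=0$ there, and the minimum is critical point 1.

We conclude that $g(\Pc)<0$. The hypothesis of (C) holds, and by Eq.~\eqref{eq:g} the function $g$ has exactly one zero.

\medskip
\noindent\textbf{Result 6.} For $d\ge12$ there is a unique pressure $P_*\in(P_t,\Pc)$ at which $\Tco=T_*$. It is a triple point of the endpoint phase and the small and large black holes.
\begin{itemize}
\item The real limits of zeros are $1/T_*(P)$ for every $P>0$, and $1/\Tco(P)<1/T_*(P)$ for $P_*<P\le\Pc$. All other real $\beta>0$ are zero-free.
\item The zeroth-order line and the part $P<P_*$ of the coexistence line lie in the zero-free half-plane $\Rea\beta>1/T_*(P)$.
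\item Near critical point 1, the complex line consists of limits of zeros.
\end{itemize}

\section{Conclusion and Discussion}

We have obtained the fixed-$J$ phase structure of singly spinning Kerr-AdS black holes in all dimensions, together with the real limits of the Fisher zeros. Table~\ref{tab} collects the results.

\begin{table}[htbp]
\caption{Phase structure and Fisher zeros at fixed $J$. The last column refers to critical point 1 and the complex line near it.}\label{tab}
\begin{tabular}{c|c|c|c|c|c}
\hline
$d$ & critical points ($P>0$) & $W_{\text{local-max}}$ & zeroth order & real limits of zeros & reached by zeros\\
\hline
$4,5$ & 1 & 3 & none & $\Tco$ & yes\\
$6$ & 1 & 4 & $P_t<P<P_z$ & $T_*$ & no\\
$7$--$11$ & 2 & 4 & $P_t<P<P_z$ & $T_*$ & no\\
$\ge12$ & 2 & 4 & $P_t<P<P_z$ & $T_*$, and $\Tco$ for $P\ge P_*$ & yes\\
\hline
\end{tabular}
\end{table}

The question raised in~\cite{GXM} has different answers for the two kinds of zeros. The zeros of $\psi$ and of the complex free energy identify a zeroth-order transition exactly, through Eq.~\eqref{eq:criterion}. The Fisher zeros do not register it, because the same criterion forces the endpoint of the free energy landscape to lie below every black hole at that temperature.

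Results 1--3 use only the classical thermodynamics. So does the statement that, for $d\ge6$, critical point 1 has $G<J/l$ exactly when $d\ge12$. The statements about Fisher zeros concern the reduced integral~\eqref{eq:Z}, which omits fluctuations and other solutions such as black rings. In particular, the prefactor in Eq.~\eqref{eq:half} depends on the measure. The exponent has an independent meaning, since $J/l$ is the leading energy of a gas that carries angular momentum $J$ far out in AdS~\cite{Grey}. Moreover, Eq.~\eqref{eq:Fk} and $t>\sqrt s$ show that $G\le J/l$ implies $\Omega_Hl<1$. For $d\ge6$, all black holes that dominate the integral therefore obey the Hawking-Reall bound~\cite{HR}.

Our results on the complex line are local to the critical point. It remains to follow the Fisher zeros far from the real axis, and to find how the critical dimension changes when several angular momenta are present.

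\end{document}
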